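\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{The Complexity of Finding All Closest Minimum Vertex Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have $n$ vertices, $m$ edges, and vertex connectivity $\kappa$.
For $\kappa<n/4$, Pettie and Yin compute the closest $\kappa$-cut to every vertex in $\Ot(m+\kappa^4n)$ time. This yields an $O(\kappa n)$-space data structure for pairwise $(\kappa+1)$-connectivity queries.
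We reduce the construction time to $O(m)+\kappa^{\omega-1}n^{1+o(1)}$, for every $\kappa$, where $\omega$ is the exponent of Boolean matrix multiplication.
The exponent $\omega-1$ cannot be lowered.

We also show that, under the OMv conjecture, no data structure built in polynomial time can test whether $\kappa$ given vertices form a minimum cut in $O(\kappa^{2-\epsilon})$ time.
\end{abstract}

\section{Introduction}

The classical representations of minimum cuts can now be built in about the time needed to read the graph.
\begin{description}
\item[Gomory-Hu Trees.] A tree encoding a minimum edge cut for every pair of vertices can be built in $m^{1+o(1)}$ time~\cite{ALPS}.
\item[Cacti.] The cactus of all global minimum edge cuts can be built in $\Ot(m)$ time~\cite{KP}. Its Steiner and hypergraph versions need polylogarithmically many maximum flows~\cite{HHS}.
\item[Picard-Queyranne Dags.] The dag of all minimum $s$-$t$ cuts~\cite{PQ} is read off from one maximum flow, which takes $m^{1+o(1)}$ time~\cite{CKL,BCK}.
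\end{description}

For global minimum \emph{vertex} cuts, Pettie and Yin~\cite{PY} proposed storing the \emph{closest} $\kappa$-cut $\Sm(v)$ to each vertex $v$.
Their structure takes $O(\kappa n)$ space. Given $u,v$, it decides in $O(1)$ time whether $\kappa(u,v)=\kappa$, and if so lists a separating $\kappa$-cut in $O(\kappa)$ time.
They assume $\kappa<n/4$, and their randomized construction takes $\Ot(m+\kappa^4n)$ time.
Nutov later removed the assumption on $\kappa$~\cite{Nutov22} and proved that $\Omega(\kappa n)$ bits are necessary~\cite{Nutov26}.
This leaves the construction time. A single minimum vertex cut can be found in almost-linear time~\cite{LNPSY}, and one may hope that the same is true of all $n$ closest cuts.

We settle this question up to $n^{o(1)}$ factors.
Let $\omega$ be the exponent of (randomized) Boolean matrix multiplication, and let $k=\min\{\kappa,n-\kappa\}$.
Theorem~\ref{thm:main} computes all closest cuts, and a data structure with the space and query bounds above, in time
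\[
O(m)+(\kappa+k^{\omega-1})\,n^{1+o(1)},
\]
with no restriction on $\kappa$.
The bound $\omega<2.372$ of~\cite{ADV} replaces $\kappa^4$ by $\kappa^{1.372}$, and the recent bound $\omega\le 9/4$ of~\cite{OpenAI} replaces it by $\kappa^{5/4}$.
Conversely, for every $n$ and $\kappa$, building such a structure is at least as hard as $\Omega(n/k)$ independent Boolean products of order $\lfloor k/3\rfloor$ (Theorem~\ref{thm:lower}).
Hence the best exponent of $\kappa$ is exactly $\omega-1$, and an almost-linear construction exists if and only if $\omega=2$.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\hline
 & Range & Space & Query & Construction\\
\hline
Pettie, Yin~\cite{PY} & $\kappa<n/4$ & $O(\kappa n)$ & $O(1)$ & $\Ot(m+\kappa^4n)$\\
Nutov~\cite{Nutov22} & all $\kappa$ & $O(\kappa n)$ & $O(1)$ & polynomial\\
Pettie, Saranurak, Yin~\cite{PSY} & all $\kappa$ & $O(\kappa n\log n)$ & $O(\log n)$ & $O(m)+\kappa^4n^{1+o(1)}$\\
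Theorem~\ref{thm:main} & all $\kappa$ & $O(\kappa n)$ & $O(1)$ & $O(m)+\kappa^{\omega-1}n^{1+o(1)}$\\
\hline
\end{tabular}
\caption{Structures for $(\kappa+1)$-connectivity queries. The third row specializes an oracle for general graphs, applied after sparsification.}
\end{table}

The algorithm rests on two structural facts.
First, given a maximal chain of minimum cuts around a vertex, every other cut in the same family lies next to just two places on the chain, and binary search finds them (Theorem~\ref{thm:windows}).
Second, many overlapping families of small sides can be evaluated from one shared transitive closure on $O(k)$ vertices (Lemma~\ref{lem:share}).

There are two by-products. All vertices and edges whose deletion lowers the connectivity can be found in almost-linear time, whatever the value of $\omega$ (Corollary~\ref{cor:critical}).
Also, Pettie and Yin asked whether \textsf{Is-it-a-cut?}\ queries can be answered in $O(\kappa)$ time. With polynomial preprocessing, the answer is no under the OMv conjecture (Corollary~\ref{cor:omv}).

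\subsection{Related Work}

The structural study of minimum vertex cuts in~\cite{PY} continues that of Cohen, Di Battista, Kanevsky, and Tamassia~\cite{CDKT}.
Bourneuf, Carmesin, Kurkofka, and Planken~\cite{BCKP} recently gave a cactus-decomposition that displays all minimum separations approximately, with an error depending only on $\kappa$.

\paragraph{Pairwise Connectivity.}
The oracle of~\cite{PSY} reports all connectivities up to a threshold $j$ in any graph, and is built with $\Ot(j^3)$ maximum flows.
Akmal and Jin~\cite{AJ} tabulate the same values in $\Ot(j^2)$ times the cost of an $n\times n$ matrix product over a field.
Computing \emph{all} pairwise vertex connectivities is as hard as detecting a 4-clique~\cite{HLSW}.
For our problem, separate flow computations for each vertex would cost $\kappa n^{2+o(1)}$.

\paragraph{Cut Oracles.}
Jiang, Parter, and Petruschka~\cite{JPP} answer \textsf{Is-it-a-cut?}\ queries in a $\kappa$-connected graph in $\Ot(\kappa^2)$ time and $\Ot(\kappa n)$ space; see also~\cite{Kosinas,LLPSW}.
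Building on~\cite{LS}, they prove a quadratic OMv lower bound for cuts that need not be minimum. Corollary~\ref{cor:omv} extends that argument to minimum cuts.

\paragraph{Borrowed Techniques.}
From Li, Nanongkai, Panigrahi, Saranurak, and Yingchareonthawornchai~\cite{LNPSY} we take the case distinction on the number of low-degree vertices near a cut, with isolating cuts~\cite{LP} in one case and sketched kernels in the other. Their algorithm finds one cut.
Section~\ref{sect:isolating} adapts the maximal isolating cuts of He, Huang, and Saranurak~\cite{HHS}, including their bound on triple intersections, to vertex cuts.
We also use ball growing~\cite{AP} and separator-based reachability labels (see, e.g.,~\cite{Thorup}).
The graphs in our lower bound come from the connectivity shift of Lando and Nutov~\cite{LN}, arranged as in Nutov's space lower bound~\cite{Nutov26}.

\subsection{Organization}
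Section~\ref{sect:prelim} fixes notation and proves the uncrossing rules.
Section~\ref{sect:lattice} studies the minimum cuts around one vertex and shows how to list the relevant ones.
Section~\ref{sect:ds} presents the data structure, its construction, and the lower bounds.
Section~\ref{sect:conclusion} discusses what remains open.

\section{Preliminaries}\label{sect:prelim}

Throughout, $G=(V,E)$ is simple, undirected, connected, and not complete, and $V=\{1,\ldots,n\}$.
Let $\kappa(u,v)$ be the maximum number of internally disjoint $u$-$v$ paths.
By Menger's theorem it is the minimum size of a $u$-$v$ cut, where a cut consists of vertices together with the edge $\{u,v\}$ if that edge exists.
The connectivity $\kappa=\min_{u\ne v}\kappa(u,v)$ lies in $[1,n-2]$. Put
\[
d=n-\kappa,\qquad t=\lceil d/2\rceil<d,\qquad k=\min\{\kappa,d\}.
\]
Fix a constant $\beta\ge2$ such that Boolean matrices of order $\ell$ can be multiplied in $O(\ell^\beta)$ time. Transitive closure on $\ell$ vertices then takes $\Ot(\ell^\beta)$ time.
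The notation $\Ot$ hides factors polylogarithmic in $n$.

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. Let $N[A]=A\cup N(A)$ and $\vol(A)=\sum_{v\in A}\deg(v)$.
Since $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$, we have the submodular inequality
\begin{equation}\label{eq:sub}
|N(A\cap B)|+|N(A\cup B)|\le|N(A)|+|N(B)|,
\end{equation}
with equality only if $N[A\cap B]=N[A]\cap N[B]$. Moreover,
\begin{equation}\label{eq:low}
|N(A)|\ge\kappa\quad\text{whenever }1\le|A|\le d,
\end{equation}
because $N(A)$ is either a cut or all of $V\setminus A$.

\paragraph{Tight Sets.}
A set $A$ is \emph{tight} if $|N(A)|=\kappa$, which forces $1\le|A|\le d$. It is \emph{small} if $|A|\le t$.
The \emph{sides} of a $\kappa$-cut $F$, that is, the components of $G-F$, are tight. Of any two sides, at least one is small.
Part (a) of the next lemma is standard; see, e.g.,~\cite{Nutov22}.

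\begin{lemma}\label{lem:uncross}\leavevmode
\begin{enumerate}
\item[(a)] If $A,B$ are intersecting tight sets and $|A\cup B|\le d$, then $A\cap B$ and $A\cup B$ are tight and $N[A\cap B]=N[A]\cap N[B]$. The size condition holds if $A,B$ are small.
\item[(b)] If small tight sets $A_1,\ldots,A_p$ have a common vertex, their union is tight.
\item[(c)] If $A$ is tight and $z\in A$, then $\deg(z)<\kappa+|A|$ and $|N[A]\setminus N[z]|<|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:sub}, \eqref{eq:low}, and $2t-1\le d$.
For (b), let $J\subseteq\{1,\ldots,p\}$ be nonempty. By (a), $\bigcap_{i\in J}A_i$ is tight, with closed neighborhood $\bigcap_{i\in J}N[A_i]$. Inclusion-exclusion gives
\[
\Big|\bigcup_iN[A_i]\Big|-\Big|\bigcup_iA_i\Big|=\sum_{J\ne\emptyset}(-1)^{|J|+1}\kappa=\kappa.
\]
For (c), use $N[z]\subseteq N[A]$, $|N[A]|=|A|+\kappa$, and $|N[z]|\ge\kappa+1$.
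\end{proof}

\paragraph{Closest Cuts.}
If $v$ lies in a small tight set, then by Lemma~\ref{lem:uncross}(a) there is one, $C(v)$, contained in all the others.
It is connected, since each of its components is tight.
The \emph{closest cut} to $v$ is $\Sm(v)=N(C(v))$, as in~\cite{PY}.
If $v$ lies in no small tight set we write $|C(v)|=\infty$ and $\Sm(v)=\emptyset$.

\paragraph{Records.}
Let $A$ be tight and $v\in A$. A vertex $w\in N(A)$ is \emph{private} to $(v,A)$ if $v$ is its only neighbor in $A$.
The \emph{record} of $(v,A)$ consists of $|A|$, $\min A$, and the list $N(A)$ with the private vertices marked. It occupies $O(\kappa)$ words.

\paragraph{Balance.}
For tight sets $A,B$, define $\bal(A,B)=|A\cap N(B)|-|B\cap N(A)|$. Thus $\bal(B,A)=-\bal(A,B)$.

\begin{lemma}\label{lem:diff}
For tight sets $A,B$ we have $|N(A\setminus N[B])|\le\kappa+\bal(A,B)$. In particular, $\bal(A,B)<0$ implies $A\subseteq N[B]$.
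\end{lemma}
\begin{proof}
A vertex of $N(A\setminus N[B])$ lies in $N[A]$ but in neither $B$ nor $A\setminus N[B]$. It therefore lies in $(N(A)\setminus B)\cup(A\cap N(B))$, a set of size $\kappa+\bal(A,B)$. The second claim follows from~\eqref{eq:low}.
\end{proof}

\section{The Minimum Cuts Around a Vertex}\label{sect:lattice}

We begin with a form of the Dulmage-Mendelsohn~\cite{DM} and Picard-Queyranne~\cite{PQ} representations.
A vertex set in a digraph is \emph{closed} if no arc leaves it.

\begin{lemma}\label{lem:matching}
Let $\emptyset\ne Y\subseteq R\subseteq V$, and consider minimizing $|N(A)|$ subject to $Y\subseteq A\subseteq R$.
Suppose we are given $|N(Y)|$ and the lists $N[u]\setminus N[Y]$ for $u\in R\setminus Y$, of total length $e$.
With one bipartite matching computation on $e$ edges and $\Ot(|R|+e)$ further time, we obtain the minimum value, the largest minimizer $M$, a partial injection $\mu$ with $\mu(w)\in N[w]\setminus N[Y]$, and a digraph $H$ on $M$, such that:
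\begin{enumerate}
\item[(a)] the minimizers are exactly the nonempty closed sets of $H$;
\item[(b)] every minimizer $A$ satisfies $N[A]=N[Y]\cup\mu(A)$;
\item[(c)] for every arc $u\to w$, either $\mu(w)\in N[u]$ or $w$ lies in every minimizer.
\end{enumerate}
\end{lemma}
\begin{proof}
The lists define a bipartite graph with left side $R\setminus Y$ and right side a copy of $V\setminus N[Y]$.
Let $\mu$ be a maximum matching, viewed as a map from left to right, and let $Z$ be the set of unmatched left vertices.
For $Y\subseteq A\subseteq R$, the set $N[A]$ contains the disjoint sets $N[Y]$ and $\mu(A)$. Hence
\[
|N(A)|\ge|N(Y)|-|A\cap Z|\ge|N(Y)|-|Z|,
\]
with equality throughout if and only if $Z\subseteq A$ and $N[A]=N[Y]\cup\mu(A)$.

Form a digraph on $R$ with a \emph{matching arc} $u\to w$ whenever $\mu(w)\in N[u]$.
Fix $y_0\in Y$, and add arcs from every vertex to $y_0$ and from $y_0$ to every vertex of $Y\cup Z$.
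Call $u$ \emph{bad} if its list contains an unmatched right vertex.
Equality holds above exactly for the nonempty closed sets without bad vertices.

A shortest path from $Y\cup Z$ to a bad vertex would start in $Z$ and use only matching arcs, so it would yield an augmenting path for $\mu$. Thus no such path exists and equality is attained.
Let $M$ be the set of vertices that reach no bad vertex, and let $H$ be the digraph induced on $M$.
\end{proof}

\begin{definition}
Let $x\in R$ and $|R|\le d$, and apply Lemma~\ref{lem:matching} with $Y=\{x\}$. By \eqref{eq:low} the minimum is at least $\kappa$.
If it equals $\kappa$, we call $(M,H,\mu)$ the \emph{lattice} of $(x,R)$ and $x$ its \emph{root}.
Its \emph{members} are the tight sets $A$ with $x\in A\subseteq R$, and its \emph{blocks} are the strong components of $H$.
For $v\in M$, let $D(v)$ be the smallest member containing $v$. This is the set of vertices reachable from $v$ in $H$.
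\end{definition}

Lattices are useful because
\begin{equation}\label{eq:capture}
x\in C(v)\subseteq R\quad\Longrightarrow\quad D(v)=C(v).
\end{equation}
Indeed, $C(v)$ is then a member, so $D(v)$ is a small tight subset of $C(v)$ containing $v$.

\begin{lemma}\label{lem:private}
Let $v\in M\setminus\{x\}$. A vertex $w$ is private to $(v,D(v))$ if and only if $\{v\}$ is a block and $w=\mu(v)\ne v$.
\end{lemma}
\begin{proof}
Let $D'=D(v)\setminus\{v\}$. This set contains $x$, and it is closed exactly when $\{v\}$ is a block.
If $w$ is private then $N[D']\subseteq N[D(v)]\setminus\{w\}$, so $D'$ is tight and hence closed. Lemma~\ref{lem:matching}(b), applied to $D'$ and $D(v)$, gives $w=\mu(v)$.
Conversely, if $D'$ is closed and $\mu(v)\ne v$, then $\mu(v)$ is a neighbor of $v$ outside $N[D']$.
\end{proof}

Sections~\ref{sect:windows}--\ref{sect:listing} show how to compute the records of $(v,D(v))$ in one lattice.
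Section~\ref{sect:isolating} shows how to choose sets $R$ with little overlap.

\subsection{Chains and Windows}\label{sect:windows}

Fix a lattice with root $x$. Number its blocks $Q_1,\ldots,Q_r$ so that arcs between blocks go from higher to lower index.
Then $Q_1$ is the smallest member, and each $B_i=Q_1\cup\cdots\cup Q_i$ is a member.

By Menger's theorem there are paths $P_1,\ldots,P_\kappa$ from $x$ to $N(M)$ that are disjoint apart from $x$ and lie in $M$ apart from their last vertices.
Number the positions on each path from $0$.
If $A$ is a member, each path starts in $A$ and ends outside $A$, so it meets $N(A)$. As $|N(A)|=\kappa$, the set $N(A)$ consists of exactly one vertex from each $P_j$, say at position $p_j(A)\ge1$.
It follows that $A\cap P_j$ is the prefix before this position and that later vertices of $P_j$ lie outside $N[A]$.
For members $A,B$ we therefore have
\begin{equation}\label{eq:sign}
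\bal(A,B)=\sum_{j=1}^\kappa\sign\big(p_j(A)-p_j(B)\big).
\end{equation}

Assume until Section~\ref{sect:listing} that $r>\kappa$.
Choose indices $1=i_0<i_1<\cdots<i_q=r$ with gaps of $\kappa$, except that the last gap may be shorter.
For $1\le c\le q$, the \emph{window} $W_c$ contains, for each $j$, the vertices of $P_j$ with positions in
\[
\big[\,p_j(B_{i_{c-1}})-1,\ p_j(B_{i_c})+1\,\big].
\]

\begin{theorem}\label{thm:windows}
Let $A$ be a member and let $f(c)=\bal(A,B_{i_c})$ for $0\le c\le q$. Then $f$ is non-increasing.
Let $a$ be the last index with $f(a)>0$, or $0$ if there is none. Let $b$ be the first index with $f(b)<0$, or $q$ if there is none. Then
\[
N(A)\subseteq W_{a+1}\cup W_b.
\]
\end{theorem}
\begin{proof}
Each term of \eqref{eq:sign} is non-increasing in $c$. Since $B_1\subseteq A\subseteq B_r$, we have $f(0)\ge0\ge f(q)$, and so $a<b$.

We have $B_{i_a}\subseteq N[A]$: this is trivial if $a=0$ and follows from Lemma~\ref{lem:diff} otherwise. Likewise $A\subseteq N[B_{i_b}]$. Hence, for every $j$,
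\[
p_j(B_{i_a})-1\le p_j(A)\le p_j(B_{i_b})+1.
\]
If $b=a+1$ we are done. Otherwise $f(a+1)=f(b-1)=0$. Each term of \eqref{eq:sign} is monotone, so it takes the same value at $a+1$ and at $b-1$.
Thus for each $j$, either $p_j(A)\le p_j(B_{i_{a+1}})$ or $p_j(A)>p_j(B_{i_{b-1}})$.
The vertex of $N(A)$ on $P_j$ lies in $W_{a+1}$ in the first case and in $W_b$ in the second.
\end{proof}

\subsection{Reachability Between Blocks}\label{sect:reach}

Let $\cS_i$ consist of $Q_1$ and the blocks containing a vertex at position $p_j(B_i)-1$ or $p_j(B_i)$ of some $P_j$. Then $|\cS_i|\le2\kappa+1$.
Let $\cQ_c$ consist of $Q_1$, the blocks $Q_i$ with $i_{c-1}\le i\le i_c$, and the blocks meeting $W_c$.
At most $3\kappa$ vertices of $W_c$ lie outside $B_{i_c}\setminus B_{i_{c-1}}$, so $|\cQ_c|=O(\kappa)$.
Note that $\cS_i\subseteq\cQ_c$ for $i_{c-1}\le i\le i_c$.

\begin{lemma}\label{lem:separator}
Suppose $H$ has an arc from $Q_{l'}$ to $Q_l$, where $l<l'$.
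\begin{enumerate}
\item[(a)] For every $i$ with $l\le i<l'$, the set $\cS_i$ contains $Q_l$ or $Q_{l'}$.
\item[(b)] There are $i\in(l,l']$ and $c$ with $i\in(i_{c-1},i_c]$ such that $\cQ_c$ contains both blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume $l>1$. Let the arc be $u\to w$ and put $y=\mu(w)$. By Lemma~\ref{lem:matching}, $y\in N[u]$ and $y\in N[B_l]\setminus N[B_{l-1}]$.
If $y\in B_i$, then $u\in N(B_i)$ and $Q_{l'}\in\cS_i$.
Otherwise $y$ lies in both $N(B_l)$ and $N(B_i)$. Its predecessor on its path lies in $B_l$ but not in $B_{l-1}$, so $Q_l\in\cS_i$.

For (b), take the least $i>l$ such that $i=l'$ or $Q_{l'}\in\cS_i$. Either $i-1=l$ or, by (a), $Q_l\in\cS_{i-1}$.
So both blocks belong to $\{Q_{i-1},Q_i\}\cup\cS_{i-1}\cup\cS_i\subseteq\cQ_c$.
\end{proof}

\begin{lemma}\label{lem:submatrix}
After $\Ot(\vol(M)+\kappa^{\beta-1}r)$ preprocessing, the reachability relation between any two given sets of $O(\kappa)$ blocks can be computed in $\Ot(\kappa^\beta)$ time.
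\end{lemma}
\begin{proof}
Assign to each arc between blocks an index $c$ as in Lemma~\ref{lem:separator}(b). Along any directed path these indices are non-increasing.

Halve the sequence $Q_1,\ldots,Q_r$ recursively until the intervals have at most $\kappa$ blocks.
A path between two blocks of an interval stays in that interval. For each leaf interval, store its transitive closure.

Consider a non-leaf interval $J$ whose lower half ends at $Q_i$.
By Lemma~\ref{lem:separator}(a), every path from the upper half to the lower half visits $\cS_i\cap J$.
We compute the Boolean table that says which blocks of $J$ (rows) reach which blocks of $\cS_i\cap J$ (columns).
Start with the identity relation. Go through the $O(|J|/\kappa)$ indices $c$ for which $(i_{c-1},i_c]$ contains the index of a block of $J$, in increasing order. For each, left-multiply the rows indexed by $\cQ_c\cap J$ by the reflexive transitive closure of the dag induced on $\cQ_c\cap J$.
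By induction, after step $c$ the table accounts for all paths in $J$ whose arcs have index at most $c$, since the arcs of index $c$ form an initial segment of such a path.
The table of blocks reachable \emph{from} $\cS_i\cap J$ is computed symmetrically.
This costs $\Ot(|J|\kappa^{\beta-1})$, which sums to $\Ot(r\kappa^{\beta-1})$ over the recursion.

At each depth, a block now has an out-vector and an in-vector, which we pad to length $2\kappa+1$.
If two blocks are first split at some depth, the higher reaches the lower exactly when its out-vector meets the other's in-vector at that depth.
Given two sets of $O(\kappa)$ blocks, we compute all these inner products with one Boolean product of order $O(\kappa)$ per depth. For each pair we then read the entry from the appropriate depth or leaf.
\end{proof}

\subsection{Listing the Cuts}\label{sect:listing}

\begin{theorem}\label{thm:list}
Given a lattice $(M,H,\mu)$ with root $x$, we can output the record of $(v,D(v))$ for a set of vertices $v\in M\setminus\{x\}$ that includes all those with $D(v)=C(v)$.
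This takes one maximum flow computation of size $O(\vol(M))$ and $\Ot(\vol(M)+k^{\beta-1}|M|)$ further time.
\end{theorem}
\begin{proof}
The flow computation finds $P_1,\ldots,P_\kappa$. Since $\vol(M)\ge\kappa|M|$, we can afford $\Ot(\kappa)$ time per vertex; in particular we can tabulate all $p_j(B_i)$.
The set $D(v)$ depends only on the block of $v$. One pass over the dag of blocks gives $\min D(v)$, and Lemma~\ref{lem:private} gives the marks.

\emph{Cuts.} If $r\le\kappa$ then $r\le k$, since $r\le|M|\le d$. We compute the transitive closure of the blocks in $\Ot(rk^{\beta-1})$ time and find each $p_j(D(v))$ by binary search along $P_j$.

If $r>\kappa$ then $k=\kappa$. In one \emph{round}, each block names an index $c$ and learns which blocks of $\cQ_c$ it reaches.
Grouping the requests by $c$, in batches of at most $\kappa$, gives $O(r/\kappa)$ batches. By Lemma~\ref{lem:submatrix}, a round costs $\Ot(r\kappa^{\beta-1})$.
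The answer lets us test any vertex of $W_c$ for membership in $A=D(v)$. By \eqref{eq:sign}, $O(\kappa)$ such tests determine the values $f(c-1)$ and $f(c)$ of Theorem~\ref{thm:windows}.
So $O(\log n)$ rounds of binary search find $a$ and $b$ for all blocks at once.
Two more rounds query $W_{a+1}$ and $W_b$. The vertex of $N(A)$ on $P_j$ is the first vertex of $P_j$ in these windows that is not in $A$, and we find it by binary search.

\emph{Sizes.} Call a block \emph{free} if it meets none of the paths.
If $Q_i$ is free then $N(B_i)=N(B_{i-1})$ and no edge joins $Q_i$ to $B_{i-1}$. Hence $N(Q_i)\subseteq N(B_i)$, with equality by \eqref{eq:low}.
For $v\in Q_i$, the block $Q_i$ is thus a tight proper subset of $D(v)$. So $D(v)\ne C(v)$ and we may skip $v$.

Now let $v$ lie in a block $Q_l$ that is not free. We claim that $D(v)$ contains every free block $Q_i$ with $i<l$.
The set $D(v)$ contains a path vertex outside $B_i$, and hence the vertex of $N(B_i)$ on that path. This vertex has a neighbor in $Q_i$.
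The neighbor is on no path, so it is not in $N(D(v))$ and must be in $D(v)$. This proves the claim.

Place the size of each non-free block, as a weight, on one of its path vertices. Then $|D(v)|$ is the weight of the union of the $\kappa$ prefixes $D(v)\cap P_j$, plus the total size of the free blocks before $Q_l$. Prefix sums give this in $O(\kappa)$ time.
\end{proof}

\subsection{Isolating Regions}\label{sect:isolating}

Fix a nonempty independent set $X$. For $\emptyset\ne Y\subseteq X$, say that $A$ \emph{isolates} $Y$ if $Y\subseteq A$ and $N[A]\cap X=Y$.
Consider the sets isolating $Y$ that minimize $|N(A)|$.
By \eqref{eq:sub} they are closed under union. Deleting a component of $G[A]$ that misses $Y$ leaves a minimizer.
So there is a unique largest minimizer $I(Y)$ all of whose components meet $Y$.

\begin{lemma}\label{lem:three}
If $Y_1,Y_2,Y_3$ are pairwise disjoint, then $I(Y_1)\cap I(Y_2)\cap I(Y_3)=\emptyset$.
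\end{lemma}
\begin{proof}
Let $A_i=I(Y_i)$ and $A_i'=A_i\setminus\bigcup_{j\ne i}N[A_j]$. The set $A_i'$ isolates $Y_i$, so $|N(A_i')|\ge|N(A_i)|$.
For a vertex $w$, let $\alpha,\gamma,\gamma'$ count the indices $i$ with $w\in A_i$, $w\in N(A_i)$, and $w\in N(A_i')$, respectively.
If $w\in N(A_i')$, then $w\in N[A_i]\setminus A_i'$ and $w\notin A_j$ for $j\ne i$. Consequently,
\[
\gamma'\le\gamma\ \text{ if }\alpha=0,\qquad
\gamma'\le\min\{1,\gamma\}\ \text{ if }\alpha=1,\qquad
\gamma'=0\ \text{ if }\alpha\ge2.
\]
The sum of $\gamma'$ over all vertices is at least that of $\gamma$, so $\gamma'=\gamma$ at every vertex.

Suppose $K=A_1\cap A_2\cap A_3$ is nonempty. It misses $Y_1$, while every component of $A_1$ meets $Y_1$. So some $w\in A_1\setminus K$ has a neighbor in $K$.
For this $w$, the pair $(\alpha,\gamma)$ is $(1,2)$ or $(2,1)$. In both cases $\gamma'<\gamma$, a contradiction.
\end{proof}

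\begin{lemma}\label{lem:isolate}
Write $I_x=I(\{x\})$ for $x\in X$. Each vertex lies in at most two of these sets, and $I_x$ contains every connected tight set that isolates $\{x\}$.
All of them can be computed with matching instances of total size $\Ot(m)$ and $\Ot(m)$ further time.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:three}. Let $C$ be connected and tight and isolate $\{x\}$.
By \eqref{eq:low}, $|N(C\cap I_x)|\ge|N(C)|$, so \eqref{eq:sub} gives $|N(C\cup I_x)|\le|N(I_x)|$.
As $C\cup I_x$ is connected and isolates $\{x\}$, it equals $I_x$.

Similarly, $Y'\subseteq Y$ implies $I(Y')\subseteq I(Y)$. The intersection of these two sets isolates $Y'$ and their union isolates $Y$. By \eqref{eq:sub} the union is a minimizer for $Y$, and its components meet $Y$.

Starting from $I(X)=V$, halve $X$ recursively. For a half $Y'$ of $Y$, apply Lemma~\ref{lem:matching} to $Y'$ and $R=I(Y)\setminus N[X\setminus Y']$, and delete from the largest minimizer the components that miss $Y'$. The result is $I(Y')$.
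The instance has size $O(\vol(I(Y)))$ and is built by scanning the edges incident to $I(Y)$. By Lemma~\ref{lem:three}, these sizes sum to $O(m)$ at each depth.
\end{proof}

\section{An Optimal Construction for $(\kappa+1)$-Connectivity Queries}\label{sect:ds}

\begin{theorem}\label{thm:main}
Let $G$ have connectivity $\kappa\in[1,n-2]$, and let $k=\min\{\kappa,n-\kappa\}$.
There is a Monte Carlo algorithm that, with high probability, computes $\Sm(v)$ and $|C(v)|$ for every vertex $v$ and builds an $O(\kappa n)$-space data structure with the following guarantee.
For any $u\ne v$, it decides in $O(1)$ time whether $\kappa(u,v)=\kappa$, and if so lists a $u$-$v$ cut of size $\kappa$ in $O(\kappa)$ time.

The algorithm solves maximum flow instances of total size $\Ot(\kappa n)$, and otherwise takes
\[
O(m)+\Ot(\kappa n+k^{\beta-1}n)
\]
time.
\end{theorem}

Maximum flow with polynomially bounded integer capacities takes almost-linear time~\cite{CKL,BCK}. Since $\beta$ can be any constant above $\omega$, the total time is $O(m)+(\kappa+k^{\omega-1})n^{1+o(1)}$.
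We use three further published results.

\begin{theorem}[Nagamochi and Ibaraki~\cite{NI} for (a); Li et al.~\cite{LNPSY} for (b), (c)]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] In $O(m)$ time, $E$ can be partitioned into a sequence of forests so that the union $G_j$ of the first $j$ satisfies $\kappa_{G_j}(u,v)\ge\min\{j,\kappa_G(u,v)\}$ for all $j,u,v$.
\item[(b)] The connectivity of an $m$-edge graph can be computed w.h.p.\ with maximum flow instances of total size $\Ot(m)$ and $\Ot(m)$ further time.
\item[(c)] (Sparse recovery.) Given $s$, any set $S\subseteq V$ can be sketched in $\Ot(|S|+s)$ time. From the sketches of $S$ and $S'$, in $\Ot(s)$ time and w.h.p., one can list $S\triangle S'$ if it has at most $2s$ elements, and otherwise report that it has more.
\end{enumerate}
\end{theorem}

\paragraph{Sparsification.}
We find $\kappa$ by applying (b) to $G_j$ for $j=1,2,4,\ldots$ until the answer is less than $j$.
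If an edge $\{a,b\}$ is missing from $G'=G_{\kappa+1}$, then $\kappa_G(a,b)>\kappa_{G'}(a,b)$, so (a) gives $\kappa_{G'}(a,b)\ge\kappa+1$.
Deleting any $\kappa$ vertices and edges therefore leaves the same components in $G$ and $G'$.
In particular, the two graphs have the same tight sets and the same answers to queries.
From now on we assume $G=G'$, so that $m=O(\kappa n)$.

\paragraph{The Data Structure.}
For each $v$ we store the record of $(v,C(v))$, with $\Sm(v)$ in a static dictionary~\cite{FKS}, or a note that $|C(v)|=\infty$.

\paragraph{Connectivity Queries.}
Name the query vertices so that $|C(u)|\le|C(v)|$, and use the first case that applies. This is a shortened form of the query procedure in~\cite{PY}.
\begin{description}
\item[Case I: $v$ is marked in $\Sm(u)$, or vice versa.] Report $\kappa(u,v)=\kappa$. The cut is $\Sm(u)\setminus\{v\}$, respectively $\Sm(v)\setminus\{u\}$, together with the edge $\{u,v\}$.
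\item[Case II: $C(u)$ exists, $v\notin\Sm(u)$, and $C(u),C(v)$ differ in size or in least element.] Report $\kappa(u,v)=\kappa$. The cut is $\Sm(u)$.
\item[Case III: otherwise.] Report $\kappa(u,v)\ge\kappa+1$.
\end{description}

\begin{lemma}\label{lem:smaller}
If $|C(u)|\le|C(v)|<\infty$ and $u\notin N[C(v)]$, then $C(u)\cap N[C(v)]=\emptyset$.
\end{lemma}
\begin{proof}
Let $A=C(u)$ and $B=C(v)$, and suppose $A$ meets $N[B]$. Then $A\setminus N[B]$ is a proper subset of $A$ containing $u$, so it is not tight.
Lemma~\ref{lem:diff} gives $\bal(A,B)>0$ and then, with the roles exchanged, $B\subseteq N[A]$. Thus
\[
|B|=|A\cap B|+|B\cap N(A)|<|A\cap B|+|A\cap N(B)|\le|A|,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:query}
Every query is answered correctly.
\end{lemma}
\begin{proof}
The cut in Case I is valid by the definition of a private vertex.
In Case II, $v\in C(u)$ would imply $C(v)\subseteq C(u)$ and hence $C(v)=C(u)$. So $v\notin N[C(u)]$ and the cut is valid.
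It remains to show that one of these cases applies when $\kappa(u,v)=\kappa$.

Suppose $u,v$ are not adjacent. They lie in different sides of a $\kappa$-cut, one of which is small.
So either $C(u)$ exists and $v\notin N[C(u)]$, or $C(v)$ exists and $u\notin N[C(v)]$. By Lemma~\ref{lem:smaller}, the second alternative implies the first.
If $|C(u)|=|C(v)|$, the same lemma with $u,v$ exchanged shows that the two sets are disjoint. Hence Case II applies.

Suppose $u,v$ are adjacent. Deleting $\{u,v\}$ and a set $F$ of $\kappa-1$ vertices puts them in different components.
One of these has at most $\lfloor(d+1)/2\rfloor=t$ vertices. As Case I is symmetric, say it is the component $A$ of $u$.
Then $N(A)\subseteq F\cup\{v\}$, so $A$ is small and tight, and $C(u)\subseteq A$.
The only neighbor of $v$ in $A$ is $u$, so $v$ is marked in $\Sm(u)$.
\end{proof}

\subsection{Construction of the Data Structure}\label{sect:construction}

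\paragraph{Preamble.}
The algorithm reports records of pairs $(v,A)$ with $A$ tight. For each $v$ it keeps one with $|A|\le t$ and $|A|$ minimum. It suffices that the record of $(v,C(v))$ is reported at least once.

To \emph{pick a sink} for $x$ is to choose $y_x$ uniformly from $V\setminus N[x]$, which takes $\Ot(\deg(x))$ time. (If $N[x]=V$ then $x$ lies in no small tight set, and we build no lattice for it.)
A set avoiding $N[y_x]$ has fewer than $d$ vertices.
If $C$ is a small tight set containing $x$, then
\begin{equation}\label{eq:sink}
\Pr\big[C\cap N[y_x]=\emptyset\big]=\frac{|V\setminus N[C]|}{|V\setminus N[x]|}\ge\frac{\lfloor d/2\rfloor}{d-1}\ge\frac12.
\end{equation}

\paragraph{Step 1: singletons.}
For each $v$ of degree $\kappa$, report the record of $(v,\{v\})$. This handles all $v$ with $|C(v)|=1$.

\medskip
Steps 2--4 are run for each scale $s=2,4,8,\ldots$ below $2t$. Call $v$ a \emph{target} if $s/2<|C(v)|\le s$. For a large integer constant $c_0$, put
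\[
\lambda=\lceil\log_2n\rceil+2,\qquad\sigma=c_0\lambda s,\qquad h=2\lambda\sigma,\qquad L=\{z\in V:\deg(z)<\kappa+s\}.
\]
By Lemma~\ref{lem:uncross}(c), $C(v)\subseteq L$ for every target.
Call $x\in L$ \emph{crowded} if $|N[x]\cap L|\ge2h$. If a crowded vertex exists then $2h\le\kappa+s$, so $s\le h\le\kappa$.
Within one trial, we write $(M_x,H_x,\mu_x)$ and $D_x(\cdot)$ for the lattice with root $x$. Roots whose lattice does not exist are ignored.

\paragraph{Step 2: sides with an uncrowded vertex.}
Perform $O(\log^3n)$ independent trials of the following.
Sample each vertex of $L$ with probability $1/(6h)$, and let $X$ be the set of sampled vertices with no sampled neighbor.
Compute the sets $I_x$ of Lemma~\ref{lem:isolate}. For each $x\in X$, pick a sink and build the lattice of $(x,R_x)$, where $R_x=I_x\setminus N[y_x]$.

\paragraph{Step 3: sides of crowded vertices.}
Sketch $N[w]$ for every crowded $w$. Then perform $O(\log n)$ independent trials of the following.
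Put each crowded vertex in $X$ with probability $1/(2s)$.
For each $x\in X$, pick a sink, and pick $z_1,\ldots,z_\lambda$ independently and uniformly from $N[x]\cap L$. Let
\[
R^0_x=\Big\{w\in\bigcup_iN[z_i]\ :\ w\text{ is crowded},\ w\notin N[y_x],\ |N[w]\triangle N[x]|\le2s\Big\}.
\]
Note that $x\in R^0_x$. Build the lattice of $(x,R_x)$, where $R_x=R^0_x\setminus(X\setminus\{x\})$.

\paragraph{Step 4: evaluation.}
Apply Theorem~\ref{thm:list} to every lattice from Step 2. If $h>t$, do the same for the lattices from Step 3. If $h\le t$, apply Lemma~\ref{lem:share} below to each trial of Step 3.

\begin{lemma}\label{lem:step2}
A trial of Step 2 uses matching instances of total size $\Ot(\kappa n)$ and $\Ot(\kappa n)$ further time, and each vertex lies in at most two sets $M_x$.
If $v$ is a target and $C(v)$ has an uncrowded vertex, then with probability $\Omega(1/\log^2n)$ some root $x\ne v$ satisfies $x\in C(v)\subseteq R_x$.
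\end{lemma}
\begin{proof}
The first sentence follows from Lemmas~\ref{lem:matching} and~\ref{lem:isolate}.
Let $C=C(v)$ and let $z\in C$ be uncrowded. By Lemma~\ref{lem:uncross}(c), $|N[C]\cap L|\le|N[z]\cap L|+s\le3h$.
Since $|C|-1\ge s/2$, the probability that the sample meets $N[C]$ in a single vertex $x$, and that $x\in C\setminus\{v\}$, is at least
\[
\frac s2\cdot\frac1{6h}\cdot\Big(1-\frac{3h}{6h}\Big)=\Omega(1/\log^2n).
\]
In that event $x\in X$ and $C$ isolates $\{x\}$, so $C\subseteq I_x$. Now apply \eqref{eq:sink}.
\end{proof}

\begin{lemma}\label{lem:step3}
With high probability, a trial of Step 3 uses matching instances of total size $\Ot(\kappa n)$ and $\Ot(\kappa n)$ further time, and satisfies
\begin{equation}\label{eq:good}
|X|=\Ot(n/s)\qquad\text{and}\qquad|D_x(w)|\le\sigma\ \text{ for all roots $x$ and all }w\in M_x.
\end{equation}
If $v$ is a target and all vertices of $C(v)$ are crowded, then with probability $\Omega(1)$ there is an $x\ne v$ with $C(v)\cap X=\{x\}$ and $C(v)\subseteq R_x$.
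\end{lemma}
\begin{proof}
The bound on $|X|$ is a Chernoff bound. For each $x$ there are at most $2\kappa\lambda$ candidates $w$ for $R^0_x$. The sketches test a candidate, and supply its list $N[w]\setminus N[x]$, in $\Ot(s)$ time.
So each $x$ costs $\Ot(\kappa s)$ time and a matching instance of that size.

For the analysis, imagine that $R^0_x$ is drawn for every crowded $x$ before $X$ is sampled.
Fix $x,w$, and let $D^0$ be the smallest tight subset of $R^0_x$ containing both, if there is one.
If $x$ is a root and $w\in M_x$, then $D^0\subseteq D_x(w)\subseteq R_x$. So $D_x(w)=D^0$, and $D^0\setminus\{x\}$ misses $X$.
When $|D^0|>\sigma$, the last event has probability at most $(1-1/(2s))^\sigma\le e^{-c_0\lambda/2}$. A union bound over $x,w$ proves \eqref{eq:good}.

Let $C=C(v)$. With probability at least $\frac s2\cdot\frac1{2s}\cdot\frac12=\frac18$, we have $C\cap X=\{x\}$ for some $x\ne v$.
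By Lemma~\ref{lem:uncross}(c), for each $w\in C$ both $N[w]\setminus N[x]$ and $N[x]\setminus N[w]$ have fewer than $s$ elements.
Hence $w$ passes the symmetric difference test. As $x$ is crowded, each $z_i$ lies in $N[w]$ with probability at least $1/2$.
So $C\subseteq\bigcup_iN[z_i]$ except with probability $n2^{-\lambda}\le1/4$. With \eqref{eq:sink}, we get $C\subseteq R^0_x$, and hence $C\subseteq R_x$, with conditional probability at least $1/4$.
\end{proof}

The sets $M_x$ of Step 3 may overlap heavily, so we cannot always afford to evaluate their lattices one at a time. The next lemma evaluates them together.

\begin{lemma}\label{lem:share}
Consider a trial of Step 3 that satisfies \eqref{eq:good}, and suppose $h\le t$. Call $v\ne x$ a \emph{client} of $x$ if $M_x$ is the only one of the sets $M_{x'}$ that contains $v$.
\begin{enumerate}
\item[(a)] If $C(v)\cap X=\{x\}$, $x\ne v$, and $C(v)\subseteq R_x$, then $v$ is a client of $x$.
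\item[(b)] The records of $(v,D_x(v))$, for all roots $x$ and their clients $v$, can be computed with matching instances of total size $O(\kappa n)$ and $\Ot(\kappa n+k^{\beta-1}n)$ further time.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we have $v\in M_x$ by \eqref{eq:capture}. If $v\in M_{x'}$, then $D_{x'}(v)$ is small because $\sigma\le t$. So it contains $C(v)$ and hence $x$. Since $R_{x'}\cap X=\{x'\}$, this forces $x'=x$.

For (b), note that $h\le k$. We split the roots into groups.
Pick an ungrouped root $x_0$ and let $U_0=M_{x_0}$. Let $U_{i+1}$ be the union of the sets $M_x$, with $x$ ungrouped, that meet $U_i$.
Stop at the first $i$ with $|U_{i+1}|\le2|U_i|$, so $i\le\log_2n$.
The ungrouped roots $x$ for which $M_x$ meets $U_i$ form the new group, and $U=U_{i+1}$ is its \emph{territory}.
Later territories avoid $U_i$, so the sets $U_i$ of different groups are disjoint. Hence the territories have total size at most $2n$.
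Breadth-first search finds all groups in $\Ot(\sum_x|M_x|)=\Ot(\kappa n)$ time. Now fix a group.

\begin{description}
\item[Claim 1.] Every $w\in U$ lies, together with $x_0$, in a tight subset of $U$ of size at most $h$.

We show by induction that each $w\in U_j$ is linked to $x_0$ by a sequence of at most $2j+1$ sets $D_x(\cdot)\subseteq U_j$ in which consecutive sets intersect.
For $j=0$ use $D_{x_0}(w)$. If $w\in M_x$ and $w'\in M_x\cap U_{j-1}$, append $D_x(w')$ and $D_x(w)$ to the sequence for $w'$.
For $j\le i+1$, the union of the sequence has at most $2\lambda\sigma=h\le t$ vertices. It is tight by Lemma~\ref{lem:uncross}(a).

\item[Claim 2.] $U$ is tight and $|U|\le4k$.

By Claim 1 and Lemma~\ref{lem:uncross}(b), $U$ is tight, so $|U|\le d$.
By Claim 1 and Lemma~\ref{lem:uncross}(c), each $w\in U$ has $|N[x_0]\setminus N[w]|<h$.
As $x_0$ is crowded, $w\in N[z]$ for at least half of the vertices $z\in N[x_0]\cap L$.
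Each such $N[z]$ has at most $2\kappa$ vertices, so double counting gives $|U|\le4\kappa$.
\end{description}

Build the lattice of $(x_0,U)$, from an instance of size $O(\kappa|U|)$, and compute the transitive closure of its digraph. The closure takes $\Ot(|U|^\beta)=\Ot(k^{\beta-1}|U|)$ time.
This gives, for every $w\in U$, the smallest tight subset $D^*(w)$ of $U$ containing $x_0$ and $w$.
Fix a root $x$ of the group and let $B=D^*(x)$. By Claim 1, $|B|\le h$.

\begin{description}
\item[Claim 3.] $D_x(v)\setminus B=D^*(v)\setminus B$ for every $v\in M_x$.

All sets involved lie in $U$, so Lemma~\ref{lem:uncross}(a) applies to any two that intersect.
The tight set $D_x(v)\cup B$ contains $x_0$ and $v$, so it contains $D^*(v)$.
The tight set $D_x(v)\cap(D^*(v)\cup B)$ contains $x$ and $v$, so it equals $D_x(v)$.
\end{description}

It remains to find $D_x(v)\cap B$. The set $B'=B\cap M_x$ is tight and contains $x$, so it is closed in $H_x$. Compute the transitive closure of $H_x$ on $B'$. This settles the clients in $B'$.
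For any other client $v$, the set $D_x(v)\cap B$ consists of the vertices reachable from heads of arcs going from $D_x(v)\setminus B$ into $B'$.

We process the clients of $x$ in batches of $h$. The heads for a batch are given by the product of an $h\times|M_x|$ matrix, known from Claim 3, with the $|M_x|\times|B'|$ adjacency matrix. We then multiply by the closure on $B'$.
This amounts to $O(k/h)$ products of order $h$. Including the closure itself, a batch costs $\Ot(kh^{\beta-1})\le\Ot(hk^{\beta-1})$.
Each vertex is a client of at most one root, so there are at most $n/h+|X|=\Ot(n/h)$ batches over all groups.

Finally, given $D_x(v)$, Lemmas~\ref{lem:matching}(b) and~\ref{lem:private} produce its record in $\Ot(\kappa)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $v$ with $2\le|C(v)|<\infty$ is a target at one scale.
With high probability, some trial at that scale has the outcome described in Lemma~\ref{lem:step2} or~\ref{lem:step3}.
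Then $D_x(v)=C(v)$ by \eqref{eq:capture}. Step 4 reports this record, by Theorem~\ref{thm:list} or Lemma~\ref{lem:share}.
Lemma~\ref{lem:query} shows that the resulting structure is correct.

There are polylogarithmically many trials, and bipartite matching is a maximum flow problem. So only the calls to Theorem~\ref{thm:list} remain to be counted.
A trial of Step 2 has $\sum_x|M_x|\le2n$ and $\sum_x\vol(M_x)=O(\kappa n)$.
In a trial of Step 3 with $h>t$, we have $|M_x|\le d<2h$, so $\sum_x|M_x|=\Ot(n)$ by \eqref{eq:good}. All these vertices have degree below $2\kappa$.
In both cases the calls fit within the stated bounds. We abort the algorithm in the unlikely event that it exceeds them.
\end{proof}

\begin{corollary}\label{cor:critical}
In $O(m)+(\kappa n)^{1+o(1)}$ time we can find, w.h.p., all vertices that belong to a minimum vertex cut and all edges $\{u,v\}$ with $\kappa(u,v)=\kappa$.
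\end{corollary}
\begin{proof}
Run Steps 1--3, which multiply no matrices. Their lattices have $|M|<d$, so $N(A)$ is a cut for every member $A$.
A vertex of a $\kappa$-cut has a neighbor $u$ in a small side, and so lies in $\Sm(u)$. It therefore suffices to output the neighbors of degree-$\kappa$ vertices and, for each lattice, the union of $N(A)$ over all members $A$.
If $\mu(w)\in M$ then $H$ has the matching arc $\mu(w)\to w$. So by Lemma~\ref{lem:matching}(b), this union consists of $N(x)\setminus Q_1$ and the vertices $\mu(w)$ that lie outside the block of $w$.

By the proof of Lemma~\ref{lem:query}, each desired edge joins some $v$ to a vertex private to $(v,C(v))$. Conversely, if $w$ is private to any $(v,A)$ then $\kappa(v,w)=\kappa$.
So we output the edges at degree-$\kappa$ vertices and the edges given by Lemma~\ref{lem:private} in all the lattices.
\end{proof}

\subsection{Lower Bounds}\label{sect:lower}

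\begin{theorem}\label{thm:lower}
Let $k=\min\{\kappa,n-\kappa\}\ge2$. For some $g=\Omega(n/k)$, any $g$ dags on $k$ nodes can be encoded, in $O(\kappa n)$ time, as a graph with $n$ vertices and connectivity $\kappa$, so that each reachability query in each dag is answered by one $(\kappa+1)$-connectivity query.
\end{theorem}
\begin{proof}
First let $\kappa\le n/2$, so $k=\kappa$, and put $g=\lfloor n/k\rfloor-1$. We follow~\cite{LN,Nutov26}.
Take cliques $K_0,\ldots,K_g$, where $K_i$ has a copy $z_i$ of each of the $k$ nodes $z$.
For $i\ge1$, add the edges $\{z_0,z_i\}$, and add $\{z_0,z'_i\}$ for each arc $z\to z'$ of the $i$th dag.
Pad to $n$ vertices with vertices whose neighborhood is $K_0$.

Deleting fewer than $k$ vertices leaves an edge between $K_0$ and each $K_i$, so the graph is $k$-connected. For a nonempty proper set $Z$ of nodes, let
\[
F_{i,Z}=\{z_i:z\in Z\}\cup\{z_0:z\notin Z\}.
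\]
After $F_{i,Z}$ is deleted, the remaining vertices outside $K_i$ are connected. They are joined to the rest of $K_i$ exactly when an arc leaves $Z$. Thus
\begin{equation}\label{eq:closed}
F_{i,Z}\text{ is a cut}\iff Z\text{ is closed in the $i$th dag}.
\end{equation}
Taking $Z$ to be a single sink shows that the connectivity is exactly $k$.

Let $e\ne f$ be nodes. If $e$ does not reach $f$, let $Z$ be the set reachable from $e$. Then $F_{i,Z}$ separates $e_0$ from $f_i$.
If there is an $e$-$f$ path, take the edges representing its arcs, and the edges $\{z_0,z_i\}$ for all $z$ not interior to it.
These $k+1$ edges share no endpoints other than $e_0$ and $f_i$. They extend within the two cliques to $k+1$ internally disjoint $e_0$-$f_i$ paths.
So $\kappa(e_0,f_i)>\kappa$ if and only if $e$ reaches $f$.

Now let $\kappa>n/2$, so $k=n-\kappa$, and put $g=\lfloor n/(2k)\rfloor$.
Encode each dag separately as above, as a part with $2k$ vertices. Pad with one-vertex parts, and join all vertices in different parts.
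A cut must contain every vertex outside a single part. So the connectivity is $(n-2k)+k=\kappa$, and each pairwise connectivity inside a part rises by exactly $n-2k$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $\gamma\ge2$. A structure answering $(\kappa+1)$-connectivity queries in $n^{o(1)}$ time can be built for all graphs in randomized time $O(m)+\kappa^{\gamma-1}n^{1+o(1)}$ if and only if $\gamma\ge\omega$.
Necessity holds already for graphs with $n=5\kappa$.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. A Boolean product of order $\ell$ is given by $\ell^2$ reachability queries in a three-layer dag on $3\ell$ nodes.
By Theorem~\ref{thm:lower} with $\kappa=3\ell$ and $n=5\kappa$, the structure computes it in $\ell^{\gamma+o(1)}$ time.
\end{proof}

\begin{remark}
Listing the closest cuts is just as hard. When $n\ge3\kappa$, the nonempty subsets of $K_i$ are small, and they are tight exactly when they are closed under in-neighbors in the dag. So $e_0\in\Sm(f_i)$ if and only if $e$ reaches $f$.
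\end{remark}

The OMv conjecture implies the following~\cite[Theorem 2.4]{HKNS}. For no $\epsilon>0$ can an $\ell\times\ell$ Boolean matrix $A$ be preprocessed in polynomial time so that $\ell$ Boolean products $u^{\mathsf T}Av$, given online, are evaluated in total time $O(\ell^{3-\epsilon})$ with error probability at most $1/3$.

\begin{corollary}\label{cor:omv}
Under the OMv conjecture, for no $\epsilon>0$ is there a data structure with polynomial preprocessing time that decides in $O(\kappa^{2-\epsilon})$ time whether $\kappa$ given vertices form a cut. This holds already for $n=5\kappa$.
\end{corollary}
\begin{proof}
Form a dag with an arc $a_i\to b_j$ whenever $A_{ij}=1$, and with two further isolated nodes. Encode it as the first dag of Theorem~\ref{thm:lower}, with $\kappa=2\ell+2$.
Given $u,v$, let $Z$ consist of the $a_i$ with $u_i=1$, the $b_j$ with $v_j=0$, and one of the two further nodes.
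Then $Z$ is closed exactly when $u^{\mathsf T}Av=0$. By \eqref{eq:closed}, one query on $F_{1,Z}$ evaluates the product.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

The closest minimum vertex cuts can be found with maximum flows of near-linear total size and Boolean matrix products, and the products cannot be avoided.
The lower bound is a reduction. It fixes the exponent of $\kappa$ in a bound valid for all graphs. For $k$ much smaller than $n$, it does not exclude the possibility that $n/k$ independent products are cheaper together than separately.

Our construction is Monte Carlo, and a deterministic algorithm with the same running time would be of interest.
The $n^{o(1)}$ factor of the flow algorithms also matters when $\kappa$ is polylogarithmic, where the $\Ot(m+\kappa^4n)$ bound of~\cite{PY} is already near-linear. Can one reach $\Ot(m+\kappa^2n)$ with neither fast flow algorithms nor fast matrix multiplication?

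\end{document}
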